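\documentclass[12pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\gev}{\,{\rm GeV}}
\newcommand{\tev}{\,{\rm TeV}}
\newcommand{\fb}{\,{\rm fb}}

\begin{document}

\title{\bf\Large A TeV bound on composite light quark partners\\ from boosted Higgs production}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Partially composite light quarks can have $SO(4)$ singlet partners which decay almost exclusively into a Higgs boson and a jet. Such partners are not targeted by the Run~2 searches for vector-like quarks. Flacke, Kim, Lee and Lim obtained a flavor-independent lower bound of $310\gev$ on their mass, and the strongest published limit known to us is $430\gev$, from CMS. We show that the 2026 ATLAS measurement of $h\to b\bar b$ at high transverse momentum gives a much stronger constraint. In place of an event simulation, we derive a closed-form lower bound on the parton-level signal, including the ranking and isolation of the Higgs jet. It holds at leading order for arbitrary parton distributions, accounts for spin correlations, and needs only total pair production cross sections as input. Assuming that an isolated Higgs boson from a partner decay is selected as efficiently as an average standard model Higgs boson in the same momentum range, we find $M_{U_h}>1.0\tev$ at 95\% CL from QCD pair production alone. The bound is $0.95\tev$ if the three-body decays required by gauge invariance are included and counted as lost.
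\end{abstract}

\section{Introduction}

The lightness of the Higgs boson can be understood if it is a pseudo-Goldstone boson of a new strong sector with symmetry breaking scale $f$. The Standard Model (SM) quarks then acquire their masses by mixing with vector-like composite partners \cite{Kaplan,MCHM}. In the minimal model based on $SO(5)/SO(4)$, the lightest partner of a right-handed light quark can be an $SO(4)$ singlet \cite{Delaunay}. Flacke, Kim, Lee and Lim \cite{FKLL} showed that for partially composite quarks this state, $U_h$, decays into a Higgs boson and a jet. From the $8\tev$ differential cross sections in $h\to\gamma\gamma$ they obtained $M_{U_h}>310\gev$, or $385\gev$ with a tentative use of overflow bins.

This decay mode has remained poorly constrained. An early estimate from Higgs searches was given in Ref.~\cite{Hook}. The CMS search for light-flavor partners at $8\tev$ reaches $430\gev$ for QCD pair production and exclusive decays to $hq$ \cite{CMS8} (see also the summary in Ref.~\cite{Doublets}). Boosted di-Higgs signatures were studied in Refs.~\cite{Backovic,Cacciapaglia}. A survey of the LHC measurements available in 2020 found that singlets which decay only to Higgs bosons are much less constrained than other vector-like quarks, with the sensitivity at low mass coming from $h\to\gamma\gamma$ \cite{Contur}.\footnote{We make no numerical comparison with the exclusion plots of Refs.~\cite{Cacciapaglia,Contur}. Both predate the data used here.}

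Limits above a TeV exist for other decay patterns. ATLAS excludes light-flavor partners up to $1530\gev$ if they decay to $Wq$, and up to $1150\gev$ for branching ratios $W:Z:h=2:1:1$ \cite{ATLASW}. The latter result supersedes the bound of Ref.~\cite{FKLL} on fully composite quarks, which we do not consider further. CMS excludes bottom partners decaying to $hb$ up to $1570\gev$ \cite{CMSB}, but its boosted categories require $b$-tags on the jets which accompany the Higgs bosons. Neither limit carries over to singlet partners of partially composite $u,d,s$ or $c$ quarks.

In this article we constrain these partners with the recent ATLAS measurement of inclusive boosted Higgs production \cite{ATLASbb}. That boosted Higgs data would be useful was anticipated in Ref.~\cite{FKLL}. Our contributions are an analytic lower bound on the signal and the resulting mass limit. Sec.~\ref{sec:model} defines the model. In Sec.~\ref{sec:pheno} we bound the rate of hard, isolated Higgs bosons from partner decays. We compare it with the data in Sec.~\ref{sec:results} and conclude in Sec.~\ref{sec:concl}. No simulation is used, and the numbers needed to check the result are collected in Appendix~\ref{app}.

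\section{Model}\label{sec:model}

\subsection{Partially composite quarks}

We use the effective Lagrangian of Ref.~\cite{FKLL},
\begin{equation}
\mathcal L=\mathcal L_{\rm SM}+\bar U_h\,(i\gamma^\mu D_\mu-M)\,U_h-\left[\lambda\,h\,\bar U_{h,L}\,q_R+{\rm h.c.}\right],
\label{L}
\end{equation}
with $M\equiv M_{U_h}$ and $\lambda\equiv\lambda^{\rm eff}_{\rm mix}$. The partner is a color triplet with the electric charge of $q=u,d,s,c$ or $b$. We treat $q$ as massless and set $m_h=125\gev$. As in Ref.~\cite{FKLL}, the Higgs couplings to SM particles are taken to be SM-like.

For the embedding in the $\mathbf 5$ of $SO(5)$ the coupling obeys $|\lambda|\le M\tan(v/f)/(2f)$ \cite{FKLL,Cacciapaglia}. This is $0.23$ for $M=1\tev$ and $f=750\gev$. The width $\Gamma_2\simeq\lambda^2M/(32\pi)$ is therefore small, and the decay is prompt for $|\lambda|\gtrsim10^{-6}$. In the model \eqref{L} the branching ratio $B$ into $hq$ is taken to be one.

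\subsection{Three-body decays}\label{sec:three}

At TeV masses there is a correction to $B$ which is irrelevant at $300\gev$. At leading order in $v/f$, the coupling in Eq.~\eqref{L} comes from the gauge-invariant operator $H^\dagger H\,\bar U_{h,L}q_R$ (see Ref.~\cite{Criado} for a general study of such operators). This amounts to the replacement
\begin{equation}
\lambda h\ \to\ \lambda\left[h+\frac{h^2+\vec\pi^{\,2}}{2v}\right],\qquad v=246\gev ,
\end{equation}
where $\vec\pi$ are the longitudinal $W$ and $Z$ modes. Neglecting boson masses, each of the four real scalars gives a three-body width
\begin{equation}
\frac{1}{2v^2}\int_0^{M^2}\frac{dq^2}{2\pi}\,\frac{1}{8\pi}\,\Gamma_2\left(1-\frac{q^2}{M^2}\right)^2=\frac{M^2}{96\pi^2v^2}\,\Gamma_2 .
\end{equation}
Hence
\begin{equation}
B\simeq\left[1+\frac{M^2}{24\pi^2v^2}\right]^{-1},
\label{B}
\end{equation}
independently of $\lambda$. This gives $B^2>0.88$ for $M\le950\gev$. We keep only events in which both partners decay to $hq$, so that the signal scales as $B^2$.

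\section{Phenomenology of boosted Higgs bosons from singlet partners}\label{sec:pheno}

The ATLAS analysis looks for a $b\bar b$-tagged jet of radius $R=1$ among the two leading jets of an event. In the final state $h_1q_1h_2q_2$ we therefore call a Higgs boson \emph{clean} if
\begin{itemize}
\item[(i)] its transverse momentum exceeds a threshold $k$,
\item[(ii)] it is one of the two hardest of the four particles, and
\item[(iii)] none of the other three lies within $\Delta R=\sqrt{\Delta y^2+\Delta\phi^2}<1$ of it.
\end{itemize}
In this section we bound the rate of clean Higgs bosons for leading order QCD production of narrow partners. The only further approximation is that $h_2$ is treated as massless when we compute its chance overlap with $h_1$, and vice versa.

\subsection{Pair production}

At leading order the two partners are back to back in the transverse plane and have the same transverse mass $m_T$. Let $y_{1,2}$ be their rapidities, $C=\cosh(y_1-y_2)$ and $r=M^2/m_T^2$. The heavy quark cross section is \cite{ESW}
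\begin{equation}
\frac{d\sigma_M}{dy_1dy_2\,dm_T^2}=\frac{1}{64\pi\,m_T^4(1+C)^2}\sum_{ij}x_1f_i(x_1)\,x_2f_j(x_2)\,\overline{|\mathcal M_{ij}|^2},
\label{dsigma}
\end{equation}
where $x_{1,2}=m_T(e^{\pm y_1}+e^{\pm y_2})/\sqrt{s_{pp}}$ and
\begin{equation}
\overline{|\mathcal M_{q\bar q}|^2}=\frac{4g_s^4}{9}\,\frac{C+r}{1+C},\qquad
\overline{|\mathcal M_{gg}|^2}=\frac{g_s^4}{24}\,\frac{8C-1}{1+C}\,\big[C+2r(1-r)\big].
\end{equation}
We choose the renormalization and factorization scales proportional to $m_T$. At fixed $(m_T,y_1,y_2)$ the mass then enters only through $r$, so different masses can be compared point by point.

Take $M\le M'\le m_T$, and write $\rho=M^2/M'^2$ and $r'=M'^2/m_T^2$, so that $r=\rho r'$. Since $C\ge1\ge r'$, the ratio of the $q\bar q$ integrands satisfies
\begin{equation}
\frac{1+\rho}{2}\le\frac{C+\rho r'}{C+r'}\le1 .
\end{equation}
For gluons put $b=2r'(1-r')\le1/2$. Then $\rho b\le2r(1-r)\le1/2$, and
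\begin{equation}
\frac{1+\rho}{2}\le\frac{2+\rho}{3}\le\frac{C+\rho b}{C+b}\le\frac{C+2r(1-r)}{C+b}\le\frac32 .
\end{equation}
For any non-negative parton distributions it follows that
\begin{equation}
\frac12\left(1+\frac{M^2}{M'^2}\right)d\sigma_{M'}\ \le\ d\sigma_M\ \le\ \frac32\,d\sigma_{M'}\qquad(m_T\ge M').
\label{point}
\end{equation}

The region $m_T\ge M'$ is the entire phase space of a quark of mass $M'$. The integral of $d\sigma_{M'}$ over it is thus the total cross section $\sigma(M')$. Now let $M\le T\le T_*$. The upper bound in Eq.~\eqref{point} gives $\sigma_T(m_T>T_*)\le\frac32\sigma(T_*)$. The lower bound, applied for $T<m_T<T_*$, then yields
\begin{equation}
\sigma_M(T<m_T<T_*)\ \ge\ \frac12\left(1+\frac{M^2}{T^2}\right)\left[\sigma(T)-\frac32\,\sigma(T_*)\right].
\label{window}
\end{equation}
The spectrum of the partners is therefore controlled by the total cross sections of heavier quarks, which are tabulated.

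\subsection{Momentum and rank of the Higgs boson}

Let $\vec n_{1,2}$ be the Higgs directions in the two partner rest frames. Tree-level QCD correlates the partner spins but does not polarize them \cite{Bernreuther}. For fixed production kinematics, the joint density is therefore
\begin{equation}
\frac{1+\vec n_1\cdot\mathsf K\,\vec n_2}{(4\pi)^2},\qquad|\vec n_1\cdot\mathsf K\,\vec n_2|\le1,
\label{spin}
\end{equation}
for some matrix $\mathsf K$. The inequality follows from positivity at $\pm\vec n_2$. Each decay is isotropic when considered on its own. We define
\begin{equation}
E_*=\frac{M^2+m_h^2}{2M},\quad p_*=\frac{M^2-m_h^2}{2M},\quad\alpha=\frac{E_*}{p_*},\quad c=\frac{m_T}{M},\quad s=\sqrt{c^2-1}.
\end{equation}
A Higgs boson is called \emph{hard} if its transverse energy $E_T=(p_T^2+m_h^2)^{1/2}$ exceeds
\begin{equation}
E_0=\max(E_k,\,E_*c),\qquad E_k=\sqrt{k^2+m_h^2}.
\end{equation}

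A hard Higgs boson satisfies (i) by definition. It also satisfies (ii). In the frame where its parent has zero rapidity, energy conservation gives, for either decay,
\begin{equation}
E_T^h+p_T^q\le m_T=(E_*+p_*)\,c .
\label{sum}
\end{equation}
If $h_1$ is hard, then $(p_T^{h_1})^2>E_*^2c^2-m_h^2\ge p_*^2c^2$, while Eq.~\eqref{sum} gives $p_T^{q_1}<p_*c$. In the other decay, either $E_T^{h_2}\le E_*c$ or $p_T^{q_2}<p_*c$. Thus $q_1$ and at least one of $h_2,q_2$ are softer than $h_1$.

To find the probability of being hard, let $x$ be the component of $\vec n_1$ along the transverse momentum of the parent, and $\psi$ the azimuth about this axis. Both are uniformly distributed, and
\begin{equation}
E_T^2=(E_*c+p_*sx)^2-p_*^2(1-x^2)\sin^2\psi .
\label{ET}
\end{equation}
The condition $E_T>E_0$ requires $x>x_0=(E_0-E_*c)/(p_*s)\ge0$. If $x_0<1$, it is equivalent on $[x_0,1)$ to
\begin{equation}
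\sin^2\psi<F(x)\equiv\frac{(E_*c+p_*sx)^2-E_0^2}{p_*^2}\cdot\frac{1}{1-x^2}.
\end{equation}
On this interval both factors are non-negative, increasing and convex. So $F$ is convex and increases from $0$ to $\infty$, and $F^{-1}$ is concave. By Jensen's inequality,
\begin{equation}
P_{\rm hard}=\tfrac12\left\langle1-F^{-1}(\sin^2\psi)\right\rangle_\psi\ge\tfrac12\left[1-F^{-1}(\tfrac12)\right].
\end{equation}
Solving the quadratic equation $F(\bar x)=1/2$, we obtain $\frac12\ge P_{\rm hard}\ge a$, with
\begin{equation}
a=\max\left(0,\frac{1-\bar x}{2}\right),\quad
\bar x=\frac{\sqrt{\alpha^2c^2s^2+(s^2+\frac12)D}-\alpha cs}{s^2+\frac12},\quad
D=\frac12+\frac{E_0^2-E_*^2c^2}{p_*^2}.
\label{a}
\end{equation}
The case $x_0\ge1$ is included, since then $\bar x\ge1$.

\subsection{Isolation}

Consider first the quark from the same decay. The mass shell condition reads
\begin{equation}
M^2-m_h^2=2p_T^q\,(E_T\cosh\Delta y-p_T\cos\Delta\phi).
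\end{equation}
For $\Delta R<1$ we have $\cosh\Delta y-\cos\Delta\phi\le(\cosh1-1)\Delta R^2$, so the bracket is smaller than $E_T\cosh1-p_T$. For a hard Higgs boson this is at most $E_T(\cosh1-k/E_k)$. By Eq.~\eqref{sum}, $p_T^q\le m_T-E_T$. Maximizing over $E_T\ge E_k$, we see that $q_1$ lies outside the cone of a hard $h_1$ for all $m_T\le T_*$, provided that
\begin{equation}
M^2-m_h^2\ \ge\ 2\left(\cosh1-\frac{k}{E_k}\right)E'\,(T_*-E'),\qquad E'=\max(E_k,T_*/2).
\label{sep}
\end{equation}
We discard all events with $m_T>T_*$.

Next consider the products of the other decay. We boost along the beam until $h_1$ moves along a transverse unit vector $\hat h$. The metric on the sphere of directions is $(dy^2+d\phi^2)/\cosh^2y$. A massless momentum $p$ with $\Delta R<1$ therefore makes an angle of less than one radian with $\hat h$. Equivalently,
\begin{equation}
p\cdot V<0,\qquad V=(\cos1,\hat h),\qquad V^2=-\sin^21 .
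\end{equation}
Let $u_{1,2}$ be the four-velocities of the partners and $t=u_2\cdot V$. In the rest frame of the second partner, $p\cdot V<0$ defines a cap covering a fraction $\frac12[1-t/(t^2+\sin^21)^{1/2}]$ of the sphere. The two daughters move along $\pm\vec n_2$. The event that one of them enters the cap is symmetric under $\vec n_2\to-\vec n_2$, so the spin correlation in Eq.~\eqref{spin} drops out. For any given $\vec n_1$, the probability that neither enters is $t/(t^2+\sin^21)^{1/2}$, as long as $t>0$.

It remains to bound $t$. Let $\phi$ be the azimuth of $h_1$ relative to its parent. Then $t=c\cosh y_2\cos1+s\cos\phi$. From $E_*=u_1\cdot p_{h_1}=cE_T\cosh y_1-sp_T\cos\phi$ we find, for a hard $h_1$,
\begin{equation}
s\cos\phi\ge\frac{cE_T-E_*}{p_T}\ge c-\frac{E_*}{E_0}\ge0 .
\end{equation}
Under condition \eqref{sep}, a hard Higgs boson is thus clean with probability at least
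\begin{equation}
I=\frac{t_0}{\sqrt{t_0^2+\sin^21}}\ \ge\ \cos1,\qquad t_0=(1+\cos1)\,c-\frac{E_*}{E_0}.
\label{I}
\end{equation}

\subsection{A lower bound on the signal}

ATLAS counts at most one Higgs candidate per event and gives priority to the leading jet. Let $\tau$ be the probability that a clean Higgs boson decays to $b\bar b$ and is tagged. We treat the two Higgs bosons as independently tagged, with probability at most $\tau$ for one that is not clean. The larger of the efficiencies quoted in Ref.~\cite{ATLASbb} gives $\tau=0.58\times0.45=0.26$, and a smaller value would only increase the function $g$ below.

A hard Higgs boson can lose priority to the other one only if that is hard as well. By Eq.~\eqref{spin}, both are hard with probability at most $2P_{\rm hard}^2$. The probability of counting the event is therefore at least $2\tau P_{\rm hard}I-2\tau^2P_{\rm hard}^2$. This increases with $P_{\rm hard}$ on $[0,\frac12]$, because $I>\tau$. It is thus at least $2\tau g$, with
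\begin{equation}
g(M,m_T)=a\,(I-\tau a).
\label{g}
\end{equation}

The function $g$ is non-decreasing in $m_T$ and non-increasing in $M$. For $t_0$, and hence for $I$, this is clear from $E_*/E_0=\min(E_*/E_k,1/c)$. For $a$, note that $\bar x$ is the larger of the two thresholds in $x\ge0$ obtained from Eq.~\eqref{ET} at $\sin^2\psi=\frac12$, one for $E_T>E_*c$ and one for $E_T>E_k$. The first solves $(s^2+\frac12)x^2+2\alpha csx=\frac12$, whose coefficients grow with $m_T$ and fall with $M$. For the second we write
\begin{equation}
2(E_*c+p_*sx)=(1+\delta)\,m_T+(1-\delta)\,Px,\qquad\delta=\frac{m_h^2}{M^2},\quad P=\sqrt{m_T^2-M^2}.
\end{equation}
For $0\le x\le1$ this grows with $m_T$, $\delta$ and $P$. Both $\delta$ and $P$ fall with $M$, while $p_*$ grows. Both thresholds therefore decrease with $m_T$ and increase with $M$, as required.

We define $\Sigma_k(M)$ as the cross section of counted events divided by $\tau$, for $B=1$. It is the single Higgs cross section which would give the same yield if all its Higgs bosons were clean. Choose
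\[
M_a\le M_b<T_1<\dots<T_n<T_*
\]
such that Eq.~\eqref{sep} holds for $M=M_a$. Put $g_j=g(M_b,T_j)$ and $g_0=0$. For $M\le M_b$, monotonicity gives $g(M,m_T)\ge\sum_j(g_j-g_{j-1})\,\theta(m_T-T_j)$. Integrating each step with Eq.~\eqref{window}, we arrive at
\begin{equation}
\boxed{\ \Sigma_k(M)\ \ge\ \sum_{j=1}^n(g_j-g_{j-1})\,S_j,\qquad
S_j=\left(1+\frac{M_a^2}{T_j^2}\right)\left[\sigma(T_j)-\frac32\,\sigma(T_*)\right]\ }
\label{master}
\end{equation}
for every $M$ in $[M_a,M_b]$. The finite sum is itself a lower bound, so there is no integration error to estimate and no need to interpolate between excluded masses.

\section{Constraining singlet partners with boosted Higgs data}\label{sec:results}

\subsection{Inputs and data evaluation}\label{sec:data}

With $301\,{\rm fb}^{-1}$ at $13$ and $13.6\tev$, ATLAS measures the following signal strengths in bins of the true Higgs transverse momentum \cite{ATLASbb}:
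\begin{equation}
\begin{array}{ll}
450\text{--}650\gev:&\mu=1.98\pm0.36\,^{+0.53}_{-0.40}\pm0.17,\\[2pt]
650\text{--}1000\gev:&\mu=0.23\pm0.67\pm0.49\pm0.17,\\[2pt]
>1000\gev:&\mu=2.3\pm1.4\,^{+1.3}_{-1.1}\pm0.2 .
\end{array}
\end{equation}
The errors are statistical, experimental and theoretical. The SM cross sections at $13\tev$, summed over production modes, are $\sigma^{\rm SM}_{450}\simeq37.3\fb$ for $p_T>450\gev$ and $\sigma^{\rm SM}_{650}\simeq5.3\fb$ for $p_T>650\gev$ \cite{Becker}.

We average the bins above $k$ with their SM weights.\footnote{We assign 8\% of $\sigma^{\rm SM}_{650}$ to the last bin. A power-law extrapolation of the two quoted values gives 10\%, and the true spectrum steepens. Any value from 5\% to 10\% gives the same limit within 2\%.} Adding the upward errors in quadrature and neglecting correlations between bins gives
\begin{equation}
\hat\mu_{450}\pm\Delta_{450}=1.75\pm0.58,\qquad\hat\mu_{650}\pm\Delta_{650}=0.40\pm0.80 .
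\end{equation}
Some of the experimental errors scale with the yield. In the inclusive fit of Ref.~\cite{ATLASbb}, the jet mass and tagging calibrations together amount to 17\%. Errors quoted at a small best-fit value can understate their effect on a larger signal, so we add a further 20\% of the total yield. For an additional signal strength $z$ we use the Gaussian ${\rm CL}_s$ criterion \cite{Read},
\begin{equation}
{\rm CL}_s(z)=\frac{\Phi\big[(\hat\mu_k-1-z)/\Delta(z)\big]}{\Phi\big[(\hat\mu_k-1)/\Delta(0)\big]},\qquad\Delta(z)^2=\Delta_k^2+0.04\,(1+z)^2,
\end{equation}
where $\Phi$ is the normal distribution function. It falls to $0.05$ at $z=2.22$ for $k=450\gev$ and at $z=1.55$ for $k=650\gev$.

The partners contribute $z\ge\varepsilon B^2\Sigma_k/\sigma_k^{\rm SM}$. Here $\varepsilon$ is the selection efficiency for a clean signal Higgs boson, divided by the average efficiency for all SM Higgs bosons in the same momentum range. The 95\% CL constraints are
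\begin{equation}
\varepsilon B^2\,\Sigma_{450}<83\fb,\qquad\varepsilon B^2\,\Sigma_{650}<8.3\fb .
\label{limit}
\end{equation}

Three assumptions connect Eq.~\eqref{master} to a mass limit.
\begin{enumerate}
\item \emph{Normalization.} We combine leading order kinematics with NNLO+NNLL total cross sections, as the experimental searches do \cite{ATLASW,CMSB}. Eq.~\eqref{master} is unchanged by any positive $K$-factor which depends on $(m_T,y_1,y_2)$ but not separately on $M$. We use the $13\tev$ ratio of signal to SM rates for the whole data set. This should underestimate $z$, because the signal requires larger parton momentum fractions and gains more at $13.6\tev$.

\item \emph{Efficiency.} Our reference value is $\varepsilon=1$. This is not derived. The signal has already been charged for ranking and isolation, whereas the corresponding SM losses raise $\varepsilon$. For example, $t\bar th$ makes up over 10\% of the SM rate but about 5\% of the selected events \cite{Becker,ATLASbb}. The cut $|\eta|<2$ affects both samples, and heavy pairs are produced centrally. Additional radiation, the finite size of the second Higgs jet, and the lower tagging efficiency for subleading jets (40\% against 45\%) can act in the opposite direction. We therefore give the dependence of the limit on $\varepsilon$.

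\item \emph{Production.} Like the flavor-independent bound of Ref.~\cite{FKLL} and the CMS pair production limit, ours refers to QCD production. The $\lambda$-dependent channels add events, apart from the interference of Higgs exchange with same-flavor annihilation $q\bar q\to U_h\bar U_h$ \cite{Shu}. At $y_1=y_2$ this lowers that one channel by a fraction $2\lambda^2/[g_s^2(2-r)]$, neglecting $m_h$. The fraction is below 10\% for $|\lambda|\le0.23$ and matters only for $u$ and $d$ partners. We omit it together with the positive contribution of $qg\to U_hh$, which is of the same order in the couplings. We do not analyze couplings of order one.
\end{enumerate}

\subsection{Results for partners of partially composite light quarks}

Table~\ref{tab:res} shows the bound \eqref{master} on consecutive mass intervals. The last column gives the value of $\varepsilon B^2$ above which the whole interval violates Eq.~\eqref{limit}.

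\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$[M_a,M_b]$ (GeV)&$k$ (GeV)&$\Sigma_k$ at least (fb)&limit (fb)&excluded for $\varepsilon B^2\ge$\\
\hline\hline
450--500&450&123&83&0.68\\
500--550&650&15.2&8.3&0.55\\
550--600&650&15.5&8.3&0.54\\
600--700&650&13.5&8.3&0.62\\
700--800&650&13.3&8.3&0.63\\
800--900&650&10.5&8.3&0.80\\
900--950&650&10.3&8.3&0.81\\
950--1000&650&8.5&8.3&0.98\\
\hline
1000--1050&650&6.6&8.3&1.26\\
\hline
\end{tabular}
\caption{Lower bounds on the signal compared with the 95\% CL limits. At small masses the bound is weakened by the removal of all events with $m_T>T_*$.}
\label{tab:res}
\end{table}

Masses between $310$ and $450\gev$, most of which are already excluded by Ref.~\cite{CMS8}, are covered by the total Higgs cross section. ATLAS measures $55.5^{+4.0}_{-3.8}$~pb in the $\gamma\gamma$ and four-lepton channels, against a prediction of $55.6\pm2.5$~pb \cite{ATLAStot}. This allows at most $9.2$~pb of additional production at 95\% CL. The partners would supply $2\sigma(M)\ge2\sigma(450\gev)\simeq12$~pb. They are excluded as long as their acceptance in these channels is at least about 80\% of the SM one.

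For the model \eqref{L} with $\varepsilon=1$, the excluded intervals join without a gap, and we obtain
\begin{equation}
M_{U_h}>1.0\tev\quad\text{at 95\% CL}
\end{equation}
for QCD pair production of a partner of any light flavor. With the branching ratio \eqref{B}, all rows up to $950\gev$ remain excluded, so that
\begin{equation}
M_{U_h}>0.95\tev\quad\text{at 95\% CL, including three-body decays.}
\end{equation}

The table also shows how these limits respond to the assumptions, since a change of normalization can be absorbed into $\varepsilon$. The last $50\gev$ are excluded with little margin by our lower bound. A total signal loss of 19\% leaves a limit of $950\gev$, and a loss of 32\% leaves $800\gev$. If instead the ATLAS errors are used as published, without our additional 20\%, the second limit in Eq.~\eqref{limit} becomes $6.5\fb$ and the exclusion for $\varepsilon B^2=1$ extends to $1.05\tev$.

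The result depends only weakly on the SM Higgs rate, which compositeness can modify. Lowering that rate by 30\% moves the limit from $8.3$ to $8.8\fb$.

\section{Summary and Conclusions}\label{sec:concl}

We have constrained $SO(4)$ singlet partners of partially composite light quarks with inclusive boosted Higgs data. The comparison rests on Eq.~\eqref{master}, a leading order lower bound on the rate of hard, isolated Higgs bosons in terms of total pair production cross sections.

Under the assumptions of Sec.~\ref{sec:data}, the $310\gev$ bound of Ref.~\cite{FKLL} rises to $1.0\tev$ in the same effective model. This is more than twice the CMS limit of $430\gev$. It is new for partners of the $u,d,s$ and $c$ quarks, while for bottom partners the dedicated searches \cite{CMSB} remain stronger. The argument uses only the color, spin and decay mode of the partner, so it applies to any narrow vector-like quark which decays promptly into a Higgs boson and a jet.

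The main input which we have not derived is the relative efficiency $\varepsilon$, and determining it requires a detector simulation. Such a study would also recover the events discarded by our inequalities. A dedicated search which tags both Higgs bosons and reconstructs the $hj$ mass, as proposed in Ref.~\cite{Backovic}, should reach higher still.

\appendix
\section{Evaluation of the signal bound}\label{app}

We use the standard \textsc{Top++} \cite{Toppp} cross sections for heavy quark pairs at $13\tev$ that are employed in the LHC searches (see e.g.\ Refs.~\cite{xsec}). These values and the SM cross sections of Sec.~\ref{sec:data} are quoted, not recomputed.
\begin{center}
\begin{tabular}{|c|cccccccc|}
\hline
$M$ (GeV)&350&500&600&700&800&900&1000&1100\\
$\sigma$ (fb)&24000&3380&1160&455&196&90.3&44.0&22.4\\
\hline
$M$ (GeV)&1200&1300&1400&1500&1600&1700&1800&\\
$\sigma$ (fb)&11.8&6.39&3.54&2.00&1.15&0.666&0.391&\\
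\hline
\end{tabular}
\end{center}
Between neighboring entries we interpolate $\ln\sigma$ linearly in $\ln M$.

Table~\ref{tab:nodes} lists all terms of Eq.~\eqref{master}. As an example, take $[M_a,M_b]=[950,1000]\gev$, $k=650\gev$ and $T_*=1775\gev$. Condition \eqref{sep} reads $0.887\tev^2\ge0.884\tev^2$. At $T_j=1200\gev$ we have
\[
c=1.2,\quad s=0.6633,\quad\alpha=1.0317,\quad E_0=661.9\gev,\quad D=0.7757 .
\]
Eqs.~\eqref{a}, \eqref{I} and \eqref{g} give $\bar x=0.3867$, $a=0.3067$, $t_0=1.081$, $I=0.789$ and $g_j\ge0.217$. The weight is $S_j=1.627\times(11.8-0.67)\fb=18.1\fb$. The nine terms of this interval add up to
\[
1.66+2.15+1.40+0.97+0.70+0.81+0.48+0.28+0.12>8.5\quad({\rm fb}).
\]

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|ccccccccc|}
\hline
$[450,500]$&$T_j$&625&650&675&700&&&&&\\
$T_*=800$&$g_j$&.073&.123&.165&.201&&&&&\\
&$S_j$&928&621&395&228&&&&&\\
\hline
$[500,550]$&$T_j$&800&825&850&875&&&&&\\
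$T_*=975$&$g_j$&.047&.083&.116&.145&&&&&\\
&$S_j$&163&112&71.3&40.1&&&&&\\
\hline
$[550,600]$&$T_j$&825&850&875&900&&&&&\\
$T_*=1025$&$g_j$&.052&.088&.120&.149&&&&&\\
&$S_j$&151&108&74.4&47.9&&&&&\\
\hline
$[600,700]$&$T_j$&875&900&950&1000&&&&&\\
$T_*=1125$&$g_j$&.054&.090&.151&.201&&&&&\\
&$S_j$&118&89.3&47.4&21.1&&&&&\\
\hline
$[700,800]$&$T_j$&925&950&1000&1050&1100&&&&\\
$T_*=1300$&$g_j$&.045&.084&.147&.198&.240&&&&\\
&$S_j$&103&81.5&51.3&31.1&18.0&&&&\\
\hline
$[800,900]$&$T_j$&1000&1025&1050&1100&1150&1200&&&\\
$T_*=1475$&$g_j$&.066&.103&.135&.188&.231&.267&&&\\
&$S_j$&66.5&53.8&43.7&29.0&18.8&12.1&&&\\
\hline
$[900,950]$&$T_j$&1025&1050&1075&1100&1150&1200&1250&1300&\\
$T_*=1675$&$g_j$&.051&.092&.126&.155&.204&.244&.278&.307&\\
&$S_j$&63.3&52.0&42.9&35.5&24.2&16.7&11.4&7.8&\\
\hline
$[950,1000]$&$T_j$&1050&1075&1100&1125&1150&1200&1250&1300&1400\\
$T_*=1775$&$g_j$&.030&.077&.114&.145&.172&.217&.255&.287&.315\\
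&$S_j$&55.3&45.8&37.9&31.4&26.0&18.1&12.6&8.8&4.2\\
\hline
$[1000,1050]$&$T_j$&1100&1125&1150&1200&1250&1300&1400&&\\
$T_*=1800$&$g_j$&.056&.098&.132&.186&.228&.263&.298&&\\
&$S_j$&39.8&32.9&27.3&19.0&13.2&9.2&4.5&&\\
\hline
\end{tabular}
\caption{Terms of Eq.~\eqref{master} for each interval $[M_a,M_b]$. Masses are in GeV and $S_j$ in fb. The $g_j$ are rounded down. The first block has $k=450\gev$ and the others have $k=650\gev$. Each $T_*$ satisfies Eq.~\eqref{sep} at $M=M_a$.}
\label{tab:nodes}
\end{table}

\clearpage
\end{document}
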